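# Row insertion is greedy: a short proof of the large-$q$ limit of the Burnside process on flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Morton-Ferguson showed that, for large $q$, the Burnside process on the flags of $\mathbb F_q^n$ moves a permutation to an almost uniform permutation with the same insertion tableau. We prove this using only linear algebra and counting. The hard input of the original proof, Steinberg's geometric description of the Robinson–Schensted correspondence, is replaced by a short argument: row insertion is extremal for a lexicographic order, and a count turns the resulting inequality into an equality. We also show that the proposed extension to all Chevalley groups fails for $\mathrm{Sp}_4$.

## 1. Introduction

Let $N$ be the space of strictly upper triangular $n\times n$ matrices over $\mathbb F_q$, and let $U=1+N$. Let $E$ be the standard complete flag, $E_i=\langle e_1,\dots,e_i\rangle$. For $w\in S_n$, let $wE$ be the flag with
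$$(wE)_j=\langle e_{w(1)},\dots,e_{w(j)}\rangle .$$
By the Bruhat decomposition, every flag lies in the $U$-orbit of exactly one $wE$. We call $w$ the *position* of the flag.

A step of the *Burnside process* starts from a flag $F$, picks a uniform $u\in U$ fixing $F$, and then picks a uniform flag $F'$ fixed by $u$. Let $K(w,z)$ be the probability that $F'$ has position $z$ when $F$ has position $w$.

Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of the word $w(1)\cdots w(n)$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.

**Theorem 1** (Diaconis–Morton-Ferguson [3, Theorem 4.12]). *Let $w,z\in S_n$, and let $\lambda$ be the shape of $P(w)$. Then*
$$K(w,z)=\frac{\delta_{P(w),P(z)}}{f^\lambda}+O(1/q).$$
*Here $q$ ranges over all prime powers, and the implied constant depends only on $n$.*

### Previous work

The only proof of Theorem 1 that I know in the literature is the one in [3]. It uses the theorems of Gansner [4] and Greene [5], dimension formulas for nilpotent orbits and orbital varieties, and Green polynomials. Above all it uses Steinberg's theorem [12] (see also [11]). This says that the Jordan types of a generic nilpotent map preserving $E$ and $wE$, read along these two flags, form the tableaux $P(w)$ and $Q(w)$.

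Van Leeuwen [8] proves Steinberg's theorem by showing that generic flags obey the local rules of the Robinson–Schensted algorithm. Britz and Fomin [2] derive it from Greene's theorem and the Gansner–Saks theorem on generic nilpotent matrices. Karp and Thomas [6, Theorem 1.2] prove a version over large finite fields. Their results, followed by the few lines of Section 5 below, would give the limit in Theorem 1, but again with the hard step quoted.

### What is new

The contribution is a short proof of Theorem 1 that includes the hard step, Proposition 4. We never compute the Jordan type of a generic matrix. We prove only a lexicographic inequality between the insertion tableau and the tableau of Jordan types. The two tableaux have almost the same distribution, so they must almost always be equal. To my knowledge this argument is new, also as a proof of the finite-field form of Steinberg's theorem.

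The proof uses no algebraic geometry, symmetric functions or Greene invariants. It takes three textbook facts for granted:

- the Jordan normal form of a nilpotent map;
- the Bruhat decomposition, which is already needed to define $K$;
- the fact that $w\mapsto(P(w),Q(w))$ is a bijection from $S_n$ to pairs of standard tableaux with $n$ boxes and equal shape [9].

The proof occupies Sections 2–5. Section 6 is independent of it, and shows that the analogue for general Weyl groups stated in [3, Theorem 5.9] is false.

**Conventions.** We write $\alpha\sim\beta$ for $\alpha=\beta(1+O(1/q))$. *With high probability* means with probability $1-O(1/q)$. All implied constants depend only on $n$. Box $(r,c)$ of a Young diagram lies in row $r$ from the top and column $c$ from the left. The length of column $c$ of $\mu$ is $\mu'_c$.

## 2. Row insertion is greedy

Let $S$ be a tableau with distinct entries, increasing along rows and down columns, and let $a$ be a new entry. The row insertion $S\leftarrow a$ puts $a$ in the first row in place of the smallest larger entry. That entry is *bumped*, and is inserted into the next row in the same way. The process stops when an entry finds nothing larger in its new row, and is placed at the end of that row. Thus a bumped entry moves down exactly one row, and its old box receives a smaller entry.

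The tableau $P(w)$ is obtained by inserting $w(1),\dots,w(n)$ in turn into the empty tableau. The tableau $Q(w)$ has $j$ in the box created at step $j$.

A standard tableau with $n$ boxes is determined by the sequence (row of $1$, …, row of $n$). Order all these tableaux, of all shapes, by the lexicographic order of their sequences. So $R<T$ means that the least entry placed differently in $R$ and $T$ is lower in $T$.

**Lemma 2.** *Let $S$ be a tableau with entries $\{1,\dots,n\}\setminus\{a\}$, and let $T$ be a standard tableau with $n$ boxes. Suppose that for every $i\ne a$, the column of $i$ in $T$ is at most its column in $S$. Then $(S\leftarrow a)\le T$.*

*Proof.* Put $R=S\leftarrow a$. Suppose $R\neq T$, and let $i$ be the least entry placed differently. The entries less than $i$ fill the same diagram $\mu$ in both tableaux, and the two boxes holding $i$ are distinct addable boxes of $\mu$. Such boxes lie in different rows and columns, and the one further left is the lower one. There are three cases.

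- If $i=a$, then $i$ is in the top row of $R$.
- If $i\ne a$ is not bumped, its column in $R$ is its column in $S$. So $i$ is further left in $T$ than in $R$.
- If $i$ is bumped from box $(r,c)$, then this box belongs to $\mu$. Hence every box outside $\mu$ in the first $c$ columns is below row $r$. So the row of $i$ is at least $r+1$ in $T$, and it is exactly $r+1$ in $R$.

In each case $i$ is lower in $T$ than in $R$. ∎

## 3. Jordan types and two counts

Let $x$ be a nilpotent map. For an $x$-stable subspace $A$, let $J(A)$ be the Young diagram whose row lengths are the sizes of the Jordan blocks of $x|_A$. For $k\ge1$ put
$$A^{(k)}=xA+(A\cap\ker x^{k-1}).$$
Inspecting one Jordan block at a time gives
$$\dim(A\cap\ker x^k)=J(A)'_1+\dots+J(A)'_k,\qquad \dim A/A^{(k)}=J(A)'_k. \tag{1}$$

Let $A\subset B$ be stable subspaces with $\dim B/A=1$, and define
$$c(A,B)=\min\{k:\ x^kv=0\text{ for some }v\in B\setminus A\}. \tag{2}$$
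The difference $\dim(B\cap\ker x^k)-\dim(A\cap\ker x^k)$ is $0$ for $k<c(A,B)$, and is $1$ otherwise. So by (1), $J(B)$ is $J(A)$ with one box added in column $c(A,B)$.

An $x$-stable flag $F$ therefore determines a standard tableau $T_x(F)$, whose entries $1,\dots,i$ fill $J(F_i)$. The entry $i$ lies in column $c(F_{i-1},F_i)$.

The following counts are classical. The first goes back to Kirillov [7] and Borodin [1], and the second to Spaltenstein [10]. Exact versions of both are in [6].

**Lemma 3.** *Let $T$ be a standard tableau of shape $\lambda\vdash n$, and put $b=\sum_{(r,c)\in\lambda}(r-1)$.*

*(a) The proportion of $x\in N$ with $T_x(E)=T$ is $\sim q^{-b}$.*

*(b) If $x$ has Jordan type $\lambda$, the number of $x$-stable flags $F$ with $T_x(F)=T$ is $\sim q^{b}$.*

*Proof.* Let $i$ occupy box $(r,c)$ of $T$. Let $\mu$ and $\nu$ be the diagrams filled by the entries $<i$ and $\le i$, respectively.

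(a) Choose $xe_1,xe_2,\dots$ in turn. Suppose that $A=E_{i-1}$ has $J(A)=\mu$. The vector $xe_i$ is uniform in $A$. We have $c(A,E_i)\le k$ exactly when $x^k(e_i-v)=0$ for some $v\in A$, that is, when $xe_i\in A^{(k)}$. By (1), this has probability $q^{-\mu'_k}$. Put $\mu'_0=\infty$. Since $\mu'_c=r-1<\mu'_{c-1}$, the probability that $J(E_i)=\nu$ is
$$q^{-\mu'_c}-q^{-\mu'_{c-1}}\sim q^{-(r-1)}.$$
Multiply over $i$.

(b) Choose $F_{n-1},F_{n-2},\dots$ in turn. Suppose that $B=F_i$ has $J(B)=\nu$. A hyperplane $A\subset B$ is stable exactly when it contains $xB$. So it is stable with $c(A,B)=c$ exactly when it contains $B^{(c)}$ but not $B^{(c+1)}$. Since $\nu'_c=r>\nu'_{c+1}$, by (1) the number of such hyperplanes is
$$\frac{q^{\nu'_c}-q^{\nu'_{c+1}}}{q-1}\sim q^{r-1}.$$
Multiply over $i$. ∎

## 4. The Jordan tableaux are the Robinson–Schensted tableaux

A flag is fixed by $1+x\in U$ exactly when it is $x$-stable. Put
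$$\Omega=\{(x,F):\ x\in N,\ F\text{ an $x$-stable flag}\}.$$
By the orbit–stabilizer theorem, each $U$-orbit of flags contributes $|U|=|N|$ pairs to $\Omega$. Hence $|\Omega|=n!\,|N|$, and for a uniform $(x,F)\in\Omega$ the position $\sigma$ of $F$ is uniform in $S_n$.

**Proposition 4.** *For uniform $(x,F)\in\Omega$, with high probability $T_x(E)=P(\sigma)$ and $T_x(F)=Q(\sigma)$.*

*Proof.* Each value $w$ of $\sigma$ has probability $1/n!$. So an event has high probability if and only if it has high probability given $\sigma=w$, for every $w$. The action $(x,F)\mapsto(uxu^{-1},uF)$ of $U$ preserves $\sigma$, $T_x(E)$ and $T_x(F)$. Given $\sigma=w$, we may therefore take $F=wE$, with $x$ uniform among the elements of $N$ preserving $wE$. These form the space
$$N_w=\bigl\{x:\ xe_{w(j)}\in\langle e_{w(k)}: k<j,\ w(k)<w(j)\rangle\text{ for all }j\bigr\}.$$
We use induction on $n$. The case $n=1$ is trivial.

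*Step 1: with high probability $P(\sigma)\le T_x(E)$.* Condition on $\sigma=w$ as above. Put
$$a=w(n),\qquad w'=w(1)\cdots w(n-1),\qquad H=F_{n-1}=\langle e_i:i\neq a\rangle .$$
Let $S$ be the insertion tableau of the word $w'$, so that $P(w)=S\leftarrow a$.

Restricting $x$ to $H$ just forgets the vector $xe_a$. Hence $x|_H$ is uniform in $N_{w'}$, once the indices $i\ne a$ are relabelled in increasing order. By induction, with high probability both of the following hold:

(i) each $i\ne a$ lies in column $c(E_{i-1}\cap H,\,E_i\cap H)$ of $S$;

(ii) $T_x(F)$ and $Q(w)$ agree on the entries $1,\dots,n-1$.

For $i\ne a$, the set $(E_i\cap H)\setminus(E_{i-1}\cap H)$ is contained in $E_i\setminus E_{i-1}$. So definition (2) gives
$$c(E_{i-1},E_i)\le c(E_{i-1}\cap H,\,E_i\cap H). \tag{3}$$
The left side is the column of $i$ in $T_x(E)$. When (i) holds, Lemma 2 gives $P(w)\le T_x(E)$.

*Step 2: the two tableaux have almost the same distribution.* Now drop the conditioning. Let $T$ be a standard tableau of shape $\lambda\vdash n$. Lemma 3 and the Robinson–Schensted bijection give
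$$\Pr[T_x(E)=T]\ \sim\ \frac{|N|\,q^{-b}\cdot f^\lambda q^{b}}{n!\,|N|}\ =\ \frac{f^\lambda}{n!}\ =\ \Pr[P(\sigma)=T].$$

*Step 3: equality.* Let $\rho(T)$ be the number of standard tableaux with $n$ boxes that precede $T$ in our order, and put
$$D=\rho(T_x(E))-\rho(P(\sigma)).$$
This is an integer with $|D|\le n!$. Step 1 gives $\mathbb E\max(-D,0)=O(1/q)$, and Step 2 gives $\mathbb E D=O(1/q)$. Therefore
$$\Pr[D\ne0]\le\mathbb E|D|=\mathbb ED+2\,\mathbb E\max(-D,0)=O(1/q).$$

So $T_x(E)=P(\sigma)$ with high probability. In that event $T_x(F)$ and $Q(\sigma)$ have the same shape, namely the Jordan type of $x$. If (ii) also holds, they are equal. ∎

Inequality (3) is the linear-algebra counterpart of a growth restriction for posets due to Fomin; see [2, Theorem 2.4].

## 5. Proof of Theorem 1

Choose $(x,F)$ uniformly in $\Omega$, and then choose a uniform $x$-stable flag $F'$. Let $\sigma$ and $\sigma'$ be the positions of $F$ and $F'$. Given $F$, the element $1+x$ is uniform in the stabilizer of $F$ in $U$. So $F\to F'$ is a step of the Burnside process, and
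$$K(w,z)=\Pr[\sigma'=z\mid\sigma=w].$$

Given $x$, the flags $F$ and $F'$ have the same distribution. So $(x,F')$ is also uniform in $\Omega$, and Proposition 4 applies to both pairs. Conditioning on $\sigma=w$ multiplies failure probabilities by at most $n!$. Thus, given $\sigma=w$, with high probability
$$P(\sigma')=T_x(E)=P(w)\qquad\text{and}\qquad Q(\sigma')=T_x(F').$$

If $P(z)\ne P(w)$, this shows that $K(w,z)=O(1/q)$. If $P(z)=P(w)$, then, since a permutation is determined by its two tableaux,
$$K(w,z)=\Pr[T_x(F')=Q(z)\mid\sigma=w]+O(1/q).$$
Whenever $T_x(E)=P(w)$, the map $x$ has Jordan type $\lambda$. Given any such pair $(x,F)$, Lemma 3(b) says that $T_x(F')$ takes each of its $f^\lambda$ possible values with probability $\sim1/f^\lambda$. Hence $K(w,z)=1/f^\lambda+O(1/q)$. ∎

## 6. The extension to other types is false

The same chain is defined on the Weyl group of any finite Chevalley group. Theorem 5.9 of [3] asserts that, as $q\to\infty$, the distribution $K(w,\cdot)$ tends to the uniform distribution on the right Steinberg cell containing $w$. In particular, $K(w,w)$ would tend to the reciprocal of an integer.

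**Proposition 5.** *For $\mathrm{Sp}_4(\mathbb F_q)$ with $q$ odd, one of the simple reflections $s$ has $K(s,s)=\tfrac23+O(1/q)$.*

*Proof.* Give $\mathbb F_q^2\oplus\mathbb F_q^2$ the symplectic form
$$\omega\bigl((v,y),(v',y')\bigr)=v\cdot y'-y\cdot v'.$$
A flag is now a pair $(L,\Pi)$, where $L$ is a line in a Lagrangian plane $\Pi$. Take the base flag $(L_0,\Pi_0)$ with $\Pi_0=\mathbb F_q^2\oplus0$. The $q$ flags $(L,\Pi_0)$ with $L\ne L_0$ form the $U$-orbit indexed by a simple reflection $s$. They all have the same stabilizer in $U$. It consists of the maps
$$u_M(v,y)=(v+My,\ y),$$
where $M$ is a symmetric $2\times2$ matrix.

A uniform $M$ is invertible with high probability. In that case the lines fixed by $u_M$ are the $q+1$ lines of $\Pi_0$. Write them as $L_y=y^\perp\oplus0$, with $[y]\in\mathbb P^1(\mathbb F_q)$. Apart from $\Pi_0$, there are $q$ Lagrangian planes containing $L_y$, namely the planes $L_y+\langle(v,y)\rangle$. Such a plane is fixed exactly when $(My,0)\in L_y$, that is, when $y\cdot My=0$.

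So $u_M$ fixes $q+1+mq$ flags, where $m$ is the number of zeros of $y\cdot My$ in $\mathbb P^1(\mathbb F_q)$. Exactly $q$ of these flags have position $s$.

We have $m=2$ if $-\det M$ is a nonzero square, and $m=0$ if it is a nonsquare. Each case has probability $\frac12+O(1/q)$, because $\det M$ is uniform in $\mathbb F_q$ once $M_{11}\neq0$ and $M_{12}$ are given. Therefore
$$K(s,s)=\frac12\cdot\frac q{3q+1}+\frac12\cdot\frac q{q+1}+O(1/q)=\frac23+O(1/q).\qquad∎$$
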